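\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{PropB}{Proposition B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathfrak{L}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A $d_2$-hereditarily indecomposable space is never $d_2$-minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-Hilbertian Banach space is $d_2$-HI if it contains no direct sum of two non-Hilbertian subspaces. It is $d_2$-minimal if it embeds into each of its non-Hilbertian subspaces. We prove the conjecture of Cuellar Carrera, de Rancourt and Ferenczi that no space has both properties. The proof comes from a spectral theory in which Hilbertian subspaces are negligible. This theory also shows that every operator on a complex $d_2$-HI space is a scalar plus an operator which is an isomorphism on no non-Hilbertian subspace. Finally, we construct a $d_2$-HI space isomorphic to a subspace of itself with non-Hilbertian quotient, which answers a question of the same authors in the negative.
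\end{abstract}
\maketitle

\section*{\textbf{Introduction}}

This paper deals with Banach spaces which are Hereditarily Indecomposable (HI) once their Hilbertian subspaces are disregarded. They were introduced by W. Cuellar Carrera, N. de Rancourt and V. Ferenczi \cite{CRF}. A non-Hilbertian space is \emph{$d_2$-HI} if it contains no topological direct sum of two non-Hilbertian subspaces. It is \emph{$d_2$-minimal} if it embeds into all its non-Hilbertian subspaces. Conjecture 6.26 of \cite{CRF} asserts that the two properties exclude each other, and our main result confirms it. Below, $d(F)$ is the Banach--Mazur distance of $F$ from a Euclidean space and $\gamma_2$ is the norm of factorization through a Hilbert space.

\begin{ThmA}
The following hold for real and for complex spaces.
\begin{enumerate}
\item[(i)] Let $X$ be $d_2$-HI, let $Y$ be a subspace of $X$ isomorphic to $X$ and let $q:X\to X/Y$ be the quotient map. For every $\theta>0$ there is $C>0$ such that
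\[\gamma_2(q|_F)\le C\,d(F)^{\theta}\quad\text{for every finite dimensional }F\subset X.\]
In particular $X/Y$ has type $p$ for every $p<2$.
\item[(ii)] No Banach space is both $d_2$-HI and $d_2$-minimal.
\item[(iii)] Every $d_2$-minimal space has a non-Hilbertian subspace with an unconditional basis.
\end{enumerate}
\end{ThmA}

Parts (i) and (ii) correspond to the theorem of W. T. Gowers and B. Maurey \cite{GM} that an HI space is isomorphic to none of its proper subspaces. That statement is false for $d_2$-HI spaces, since they include $\ell_2\oplus Z$ for every HI space $Z$. An $\ell_2$ saturated example has been announced by S. A. Argyros, A. Manoussakis and P. Motakis \cite{AMM}. Combined with the dichotomies of \cite{CRF}, Theorem A settles the two conjectures proposed in the introduction of that paper as steps towards a question of W. B. Johnson and the ergodic conjecture of \cite{FR}. Namely, every separable non-Hilbertian non-ergodic space has a non-Hilbertian subspace with an unconditional basis, and a separable space with exactly two subspaces up to isomorphism has an unconditional basis (Corollary \ref{C.erg}). Johnson's question and the ergodic conjecture themselves are not treated here.

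The argument of \cite{GM} starts from a boundary point $\lambda$ of the essential spectrum of an operator $T$, and produces a subspace on which $T-\lambda I$ is compact. That subspace may be Hilbertian, and then it is of no use in a $d_2$-HI space. We therefore take the spectrum in another representation. Let $\cN(X)$ consist of the sequences of finite rank operators $u_n:\ell_1\to X$ such that
\[\sup_n\gamma_2(u_n)<\infty\quad\text{and}\quad\lim_n\|u_n\|=0,\]
taken modulo the sequences with $\gamma_2(u_n)\to0$. Each $T\in\cL(X)$ acts on $\cN(X)$ by composition, and we write $\pi(T)$ for the resulting operator. The construction is patterned on the representation of the Calkin algebra on a quotient of $\ell_\infty(X)$, due to B. N. Sadovskii \cite{S} and to J. J. Buoni, R. Harte and T. Wickstead \cite{BHW}. Its relevance is explained by the next statement, which holds in an arbitrary space.

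\begin{PropB}
Let $X$ be a non-Hilbertian Banach space and $T\in\cL(X)$.
\begin{enumerate}
\item The space $\cN(X)$ is not zero.
\item The operator $\pi(T)$ fails to be bounded below if and only if $T$ is compact on some non-Hilbertian subspace.
\item There is an irreducible polynomial $p$ such that $p(T)$ is compact on some non-Hilbertian subspace. For complex $X$ this means that $T-\lambda I$ is compact on a non-Hilbertian subspace for some $\lambda\in\C$.
\end{enumerate}
\end{PropB}

The substance lies in (2). There one has to turn an operator $u$ for which $\gamma_2(Tu)$ is small into a badly Euclidean subspace on which $T$ has small norm. We do so by adding to $u$ a Euclidean perturbation obtained from Dvoretzky's theorem.

Proposition B also determines the operators of a $d_2$-HI space. Call an operator \emph{$d_2$-singular} if it is bounded below on no non-Hilbertian subspace. The following extends results on HI spaces proved in \cite{GM} for complex scalars and by V. Ferenczi \cite{F} for real scalars.

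\begin{ThmC}
Let $X$ be $d_2$-HI. The $d_2$-singular operators form a closed two-sided ideal $\cS(X)$ of $\cL(X)$. If $X$ is complex, every operator on $X$ is uniquely written as $\lambda I+S$ with $S\in\cS(X)$. If $X$ is real, $\cL(X)/\cS(X)$ is isomorphic to $\R$, $\C$ or the quaternions.
\end{ThmC}

For $X=\ell_2\oplus Z$ with $Z$ HI, it is shown in \cite{CRF} that every subspace isomorphic to $X$ has a Hilbertian complement. Question 6.28 there asks whether this is true of all $d_2$-HI spaces. The answer is negative, and the same example shows that Theorem A(i) fails for $\theta=0$ and for $p=2$.

\begin{ThmD}
There are a separable real $d_2$-HI space $X$ and a subspace $Y$ of $X$, isomorphic to $X$, such that $X/Y$ does not have type $2$. The subspace $Y$ is not complemented in $X$.
\end{ThmD}

There are five sections. The space $\cN(X)$ is defined in Section 1, and Proposition B is proved in Section 2. Sections 3 and 4 contain the proofs of Theorems C and A respectively. The example of Theorem D is built in Section 5.

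We use the following notation and standard facts.
\begin{enumerate}
\item[i.] The scalar field $\K$ is $\R$ or $\C$. Subspaces are closed, and they are infinite dimensional unless we say otherwise. Spectra of operators on real spaces are those of their complexifications.
\item[ii.] A space is Hilbertian if and only if $d(F)$ is bounded over its finite dimensional subspaces $F$. Also $d(F)\le T_2(F)C_2(F)$, the product of the type $2$ and cotype $2$ constants \cite{Kw}. Finite codimensional subspaces of a non-Hilbertian space are non-Hilbertian.
\item[iii.] We set $\gamma_2(u)=\inf\|A\|\|B\|$, over all factorizations $u=BA$ through a Hilbert space. This is an ideal norm with $\|u\|\le\gamma_2(u)$, and $\gamma_2(I_F)=d(F)$. It is unchanged if $u$ is followed by an isometric embedding or preceded by a metric surjection. If $u$ has finite rank, the Hilbert space may be taken finite dimensional (see \cite{P1}).
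\item[iv.] An operator which is bounded below on no finite codimensional subspace has restrictions of arbitrarily small norm to infinite dimensional subspaces \cite[Proposition 2.c.4]{LT}. A compact operator has restrictions of arbitrarily small norm to finite codimensional subspaces.
\item[v.] If $E\subset X$ is finite dimensional and $\delta>0$, there is a finite codimensional $X_1\subset X$ with $\|e\|\le(1+\delta)\|e+x\|$ for all $e\in E$ and $x\in X_1$.
\item[vi.] FDD stands for finite dimensional decomposition, and $[F_k:k\in A]$ is the closed span of the spaces $F_k$, $k\in A$.
\end{enumerate}

\section{\textbf{The Banach space $\cN(X)$}}

Here we define $\cN(X)$ and the representation $\pi$, and we record when $\pi(R)$ is bounded below. Let $\cF(X)$ be the space of finite rank operators from $\ell_1$ to $X$, normed by $\gamma_2$. For every finite dimensional $F\subset X$ we fix a metric surjection $Q_F:\ell_1\to F$ and regard it as an element of $\cF(X)$. Then
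\begin{equation}\label{E.Q}
\|Q_F\|=1,\qquad\gamma_2(Q_F)=d(F),\qquad\gamma_2(RQ_F)=\gamma_2(R|_F)
\end{equation}
for $F\neq\{0\}$ and every operator $R$ defined on $X$.

The quotient $\ell_\infty(\cF(X))/c_0(\cF(X))$ has the norm $\limsup_n\gamma_2(u_n)$. It is complete, because it does not change when $\cF(X)$ is replaced by its completion. The formula $\limsup_n\|u_n\|$ defines a continuous seminorm on it.

\begin{Definition}
We denote by $\cN(X)$ the kernel of this seminorm. For $T\in\cL(X)$ we define $\pi(T):\cN(X)\to\cN(X)$ by $\pi(T)[(u_n)_n]=[(Tu_n)_n]$.
\end{Definition}

Thus $\cN(X)$ is a Banach space and $\pi:\cL(X)\to\cL(\cN(X))$ is a contractive homomorphism which preserves the identity.

\begin{Lemma}\label{L.seq}
Let $X$ be non-Hilbertian and $R\in\cL(X)$. Then $\cN(X)\ne\{0\}$. Moreover, $\pi(R)$ fails to be bounded below if and only if there is a sequence $(u_n)_n$ in $\cF(X)$ with
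\begin{equation}\label{E.star}
\gamma_2(u_n)=1,\qquad\|u_n\|\to0,\qquad\gamma_2(Ru_n)\to0.
\end{equation}
\end{Lemma}

\begin{proof}
Choose $F_n\subset X$ with $d(F_n)\to\infty$. By \eqref{E.Q}, the sequence $(Q_{F_n}/d(F_n))_n$ defines an element of $\cN(X)$ of norm one.

A sequence satisfying \eqref{E.star} defines an element of norm one in the kernel of $\pi(R)$. Conversely, suppose that for every $n$ there is $\xi_n\in\cN(X)$ with $\|\xi_n\|=1$ and $\|\pi(R)\xi_n\|<1/n$. A suitable term $v_n$ of a sequence representing $\xi_n$ satisfies $\gamma_2(v_n)>1/2$, $\|v_n\|<1/n$ and $\gamma_2(Rv_n)<1/n$. We take $u_n=v_n/\gamma_2(v_n)$.
\end{proof}

\section{\textbf{Estimating operators on non-Hilbertian subspaces}}

The purpose of this section is to prove Proposition B. Everything rests on the next lemma, which passes from the estimates \eqref{E.star} to an estimate of the norm of $R$ on a subspace.

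\begin{Lemma}\label{L.graph}
Let $R\in\cL(X)$ and let $(u_n)_n$ satisfy \eqref{E.star}. For every finite codimensional $X_0\subset X$ and all $\e,D>0$ there is a finite dimensional $F\subset X_0$ with $d(F)\ge D$ and $\|R|_F\|\le6\e$.
\end{Lemma}

\begin{proof}
Let $P$ be a projection onto $X_0$. Since $I-P$ has finite rank,
\[\gamma_2((I-P)u_n)\le\gamma_2(I-P)\|u_n\|\to0.\]
Hence the operators $Pu_n$, which take values in $X_0$, satisfy
\begin{equation}\label{E.P}
\gamma_2(Pu_n)\to1,\qquad\|Pu_n\|\to0,\qquad\gamma_2(RPu_n)\to0.
\end{equation}
If $\|Rx\|\ge c\|x\|$ on $X_0$ for some $c>0$, then $\gamma_2(RPu_n)\ge c\,\gamma_2(Pu_n)$, contrary to \eqref{E.P}. This applies to any $X_0$, so $R$ is bounded below on no finite codimensional subspace.

Fix $0<\eta<\e/8$ with $4\eta(1+2/\e)\le1/D$. By \eqref{E.P} there is a finite rank operator $u:\ell_1\to X_0$ with
\[\gamma_2(u)\ge\tfrac12,\qquad\|u\|\le\eta,\qquad\gamma_2(Ru)<\eta.\]
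Write $Ru=BA$, where $A:\ell_1\to H$ and $B:H\to X$, the Hilbert space $H$ is finite dimensional, $\|A\|\le\eta$ and $\|B\|\le1$.

Choose a finite codimensional $X_1\subset X_0$ such that $\|e\|\le2\|e+x\|$ for all $e\in u(\ell_1)$ and $x\in X_1$. Then also
\begin{equation}\label{E.three}
\|x\|\le3\|e+x\|\qquad(e\in u(\ell_1),\ x\in X_1).
\end{equation}
By the first paragraph, $X_1$ has an infinite dimensional subspace $W$ with $\|R|_W\|\le\e$. Dvoretzky's theorem gives a linear map $J:H\to W$ with $\|h\|\le\|Jh\|\le2\|h\|$ for all $h\in H$. We set
\[v=u+\e^{-1}JA\qquad\text{and}\qquad F=v(\ell_1)\subset X_0.\]

For $g\in\ell_1$ we have $\|Rug\|\le\|Ag\|\le\|JAg\|$ and $\|\e^{-1}RJAg\|\le\|JAg\|$. By \eqref{E.three}, $\|JAg\|\le3\e\|vg\|$. Therefore $\|Rvg\|\le6\e\|vg\|$, that is, $\|R|_F\|\le6\e$.

On the other hand $\|JA\|\le\gamma_2(JA)\le2\eta$, and so
\[\gamma_2(v)\ge\frac12-\frac{2\eta}{\e}\ge\frac14,\qquad\|v\|\le\eta\Big(1+\frac2\e\Big)\le\frac1{4D}.\]
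Since $\gamma_2(v)\le d(F)\|v\|$, it follows that $d(F)\ge D$.
\end{proof}

\begin{Corollary}\label{C.fdd}
Let $R\in\cL(X)$ and let $(u_n)_n$ satisfy \eqref{E.star}. Then $X$ has a subspace $Z$ with an FDD $(F_k)_k$ such that $d(F_k)\ge k$, the coordinate projections $P_k:Z\to F_k$ have norm at most $4$, and $R|_Z$ is compact.
\end{Corollary}

\begin{proof}
Fix $\delta_k>0$ with $\prod_k(1+\delta_k)\le2$. Given $F_1,\dots,F_{k-1}$, choose a finite codimensional $X_k$ such that $\|e\|\le(1+\delta_k)\|e+x\|$ for $e\in F_1+\dots+F_{k-1}$ and $x\in X_k$. Lemma \ref{L.graph} gives $F_k\subset X_k$ with $d(F_k)\ge k$ and $\|R|_{F_k}\|\le2^{-k}$. Then $(F_k)_k$ is an FDD of its closed span $Z$ with constant at most $2$. The series $R|_Z=\sum_kRP_k$ converges in norm.
\end{proof}

\begin{proof}[Proof of Proposition B]
Part (1) is in Lemma \ref{L.seq}.

(2) If $\pi(T)$ is not bounded below, apply Lemma \ref{L.seq} and Corollary \ref{C.fdd}. Conversely, let $T$ be compact on a non-Hilbertian subspace. For every $n$ it has norm at most $1/n$ on a finite codimensional subspace of that subspace. Hence there is a finite dimensional $F_n$ with $d(F_n)\ge n$ and $\|T|_{F_n}\|\le1/n$. The operators $u_n=Q_{F_n}/d(F_n)$ satisfy \eqref{E.star} with $R=T$.

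(3) Since $\cN(X)\neq\{0\}$, the spectrum of $\pi(T)$ has a boundary point $\lambda$, which is an approximate eigenvalue. Let $p$ be the minimal polynomial of $\lambda$ over $\K$. Then $\pi(p(T))=p(\pi(T))$ is not bounded below. In the real case this holds first for the complexification, and then for the operator itself by taking real and imaginary parts. Now apply (2).
\end{proof}

\section{\textbf{The algebra $\cL(X)$ of a $d_2$-HI space}}

Throughout this section $X$ is a $d_2$-HI space. We show that the spectrum of $\pi(T)$ is a single point or a pair of conjugate points, and we deduce Theorem C.

\begin{Lemma}\label{L.sing}
If $R\in\cL(X)$ is compact on a non-Hilbertian subspace, then $R$ is $d_2$-singular.
\end{Lemma}

\begin{proof}
Suppose that $\|Ry\|\ge c\|y\|$ on a non-Hilbertian subspace $Y$, with $c>0$. There is a non-Hilbertian subspace $Z$ with $\|R|_Z\|\le c/2$. For unit vectors $y\in Y$ and $z\in Z$ we get $\|R\|\|y-z\|\ge c/2$. So $Y$ and $Z$ form a topological direct sum, which is impossible.
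\end{proof}

\begin{Proposition}\label{P.spec}
For every $T\in\cL(X)$ there is exactly one monic irreducible polynomial $p_T$ over $\K$ such that $p_T(T)$ is compact on a non-Hilbertian subspace. The spectrum of $\pi(T)$ is the set of roots of $p_T$.
\end{Proposition}

\begin{proof}
Existence is Proposition B(3). Suppose that $p_1\ne p_2$ both have the property, and write $a_1p_1+a_2p_2=1$ with polynomials $a_1,a_2$. There is a non-Hilbertian subspace on which $a_1(T)p_1(T)$ has norm at most $1/2$. On it $a_2(T)p_2(T)$ is bounded below, hence so is $p_2(T)$. This contradicts Lemma \ref{L.sing}.

By the proof of Proposition B(3), every boundary point of the spectrum of $\pi(T)$ is a root of $p_T$. A compact subset of $\C$ with finite boundary equals its boundary. The spectrum is not empty, and in the real case it is invariant under conjugation. So it is the whole set of roots.
\end{proof}

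\begin{Corollary}\label{C.equiv}
For $S\in\cL(X)$ the following are equivalent.
\begin{enumerate}
\item $S$ is compact on a non-Hilbertian subspace.
\item $S$ is $d_2$-singular.
\item $\pi(S)$ is quasinilpotent.
\item $\pi(S)$ is not invertible.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Proposition \ref{P.spec}, each of (1), (3) and (4) says that $p_S(0)=0$, that is, $p_S(t)=t$. Lemma \ref{L.sing} shows that (1) implies (2). If $p_S(0)\ne0$, there is a polynomial $r$ with $r(S)S=I-p_S(S)/p_S(0)$. Then $S$ is bounded below on a non-Hilbertian subspace on which $p_S(S)/p_S(0)$ has norm at most $1/2$. So (2) fails.
\end{proof}

In particular, for every $T\notin\cS(X)$ there is a polynomial $r$ such that
\begin{equation}\label{E.inv}
I-Tr(T)=p_T(T)/p_T(0)\in\cS(X).
\end{equation}

To show that $\cS(X)$ is closed under addition we need the scarcity theorem of B. Aupetit \cite[Theorem 3.4.25]{Au}. It is not used for Theorem A.

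\begin{Theorem}[Aupetit]\label{T.au}
Let $f$ be an analytic function from $\C$ to a complex Banach algebra. Suppose that the spectrum of $f(z)$ is finite for all $z$ in a set of positive capacity. Then there are an integer $n\ge1$ and a closed discrete set $E\subset\C$ such that the spectrum of $f(z)$ has exactly $n$ points for $z\notin E$ and fewer than $n$ for $z\in E$. These $n$ points are locally holomorphic functions on $\C\setminus E$.
\end{Theorem}

\begin{Lemma}\label{L.sum}
If $S_1,S_2\in\cS(X)$, then $S_1+S_2\in\cS(X)$.
\end{Lemma}

\begin{proof}
Let $a=\pi(S_1)$ and $b=\pi(S_2)$, complexified if $\K=\R$, and set $f(z)=a+zb$. For real $t$, Proposition \ref{P.spec} shows that the spectrum of $f(t)$ is one point or two conjugate points. Hence Theorem \ref{T.au} applies, with $n\le2$.

For $z\notin E$ let $s(z)$ be the sum and $m(z)$ the product of the $n$ points of the spectrum. These functions are holomorphic off $E$ and bounded near each point of $E$, so they extend to entire functions. The spectral radius $\rho$ is upper semicontinuous and $\rho(a)=\rho(b)=0$. Therefore
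\[\lim_{z\to0}\rho(f(z))=0\qquad\text{and}\qquad\lim_{z\to\infty}\frac{\rho(f(z))}{|z|}=\lim_{z\to\infty}\rho(b+a/z)=0.\]
By Liouville's theorem $s=0$.

If $n=2$, then $m(0)=0$ and $m(z)=o(|z|^2)$ at infinity, so $m(z)=cz$ for some $c$. But for real $t\notin E$ the number $m(t)$ is the product of two distinct conjugate numbers, and is thus positive. This cannot hold for both signs of $t$.

Hence $n=1$, and $E$ is empty because spectra are not empty. The spectrum of $f(1)=\pi(S_1+S_2)$ is $\{s(1)\}=\{0\}$, and Corollary \ref{C.equiv} applies.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $S\in\cS(X)$ and $T\in\cL(X)$. Then $TS$ is compact wherever $S$ is, so $TS\in\cS(X)$. The operators $\pi(ST)$ and $\pi(TS)$ have the same spectral radius, so $ST\in\cS(X)$ as well. Together with Lemma \ref{L.sum} this shows that $\cS(X)$ is a two-sided ideal. It is proper, and it is closed by condition (4) of Corollary \ref{C.equiv}. By \eqref{E.inv}, every nonzero element of the Banach algebra $\cL(X)/\cS(X)$ is invertible. The Gelfand--Mazur theorem, in its complex and its real form, completes the proof.
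\end{proof}

\section{\textbf{Properties of $d_2$-HI and $d_2$-minimal spaces}}

We now prove Theorem A and its consequences. The first step expresses the quasinilpotence of $\pi(S)$ as an inequality for single operators $u$.

\begin{Lemma}\label{L.ineq}
Let $X$ be $d_2$-HI, $S\in\cS(X)$ and $\e>0$. There are $m\in\N$ and $C_0>0$ such that
\[\gamma_2(S^mu)\le\e^m\gamma_2(u)+C_0\|u\|\quad\text{for all }u\in\cF(X).\]
\end{Lemma}

\begin{proof}
By Corollary \ref{C.equiv} there is $m$ with $\|\pi(S^m)\|<\e^m$. If no $C_0$ works for this $m$, there are $u_n\in\cF(X)$ with $\gamma_2(u_n)=1$ and $\gamma_2(S^mu_n)>\e^m+n\|u_n\|$. Then $\|u_n\|\le\|S^m\|/n$. So $(u_n)_n$ defines $\xi\in\cN(X)$ with $\|\xi\|=1$ and $\|\pi(S^m)\xi\|\ge\e^m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A(i)]
We may assume that $\theta<1$. Let $T:X\to X$ be an isomorphism onto $Y$. It is not $d_2$-singular, so \eqref{E.inv} gives an operator $S=I-Tr(T)$ in $\cS(X)$. Since $qT=0$, we have $qS=q$.

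Set $M=\max\{2,\|S\|\}$ and apply Lemma \ref{L.ineq} with $\e=M^{1-1/\theta}$. Put $A=S^m$, $b=M^m$ and $a=\e^m=b^{1-1/\theta}$. Then $a\le1$, $b\ge2$ and $\|A\|\le b$. Iterating the inequality of the lemma we obtain, for all $k\ge0$,
\[\gamma_2(A^ku)\le a^k\gamma_2(u)+C_0\sum_{j=0}^{k-1}a^{k-1-j}b^j\|u\|\le a^k\gamma_2(u)+C_0b^k\|u\|.\]
Take $u=Q_F$. As $q=qA^k$, \eqref{E.Q} yields
\[\gamma_2(q|_F)\le b^k\big(b^{-k/\theta}d(F)+C_0\big).\]
For the least $k\ge0$ with $b^k\ge d(F)^\theta$, the right side is at most $b(1+C_0)d(F)^\theta$. This is the required estimate, with $C=b(1+C_0)$.

Given $w_1,\dots,w_n\in X/Y$, choose $x_i$ with $qx_i=w_i$ and $\|x_i\|\le2\|w_i\|$. Their span $F$ has $d(F)\le\sqrt n$. Averaging over signs and using the parallelogram law, we get
\[\Big(\mathbb{E}\Big\|\sum_{i=1}^n\pm w_i\Big\|^2\Big)^{1/2}\le\gamma_2(q|_F)\Big(\sum_{i=1}^n\|x_i\|^2\Big)^{1/2}\le2Cn^{\theta/2}\Big(\sum_{i=1}^n\|w_i\|^2\Big)^{1/2}.\]
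Since $\theta$ is arbitrary, $X/Y$ does not contain the spaces $\ell_p^n$ uniformly for any $p<2$. By the Maurey--Pisier theorem \cite{MP} it has type $p$ for all $p<2$.
\end{proof}

\begin{proof}[Proof of Theorem A(ii)]
Let $X$ be $d_2$-HI. Lemma \ref{L.seq} and Corollary \ref{C.fdd}, applied with $R=0$, give a subspace $Z=[F_k:k\in\N]$ with $d(F_k)\ge k$ and $\|P_k\|\le4$. This subspace is $d_2$-HI, and $Z_0=[F_{2k}:k\in\N]$ is non-Hilbertian. We claim that $Z$, and therefore $X$, does not embed into $Z_0$.

Suppose that $Y\subset Z_0$ is isomorphic to $Z$, and let $q:Z\to Z/Y$ be the quotient map. For odd $k$ the projection $P_k$ vanishes on $Y$. Hence $P_k=R_kq$ for an operator $R_k:Z/Y\to F_k$ of norm at most $4$, and the identity of $F_k$ is $R_kq|_{F_k}$. Part (i) with $\theta=1/2$ gives
\[d(F_k)\le4\gamma_2(q|_{F_k})\le4C\,d(F_k)^{1/2}\quad\text{for all odd }k.\]
This contradicts $d(F_k)\ge k$.
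\end{proof}

The remaining statements use two results of \cite{CRF}.

\begin{Theorem}[Cuellar Carrera, de Rancourt, Ferenczi]\label{T.crf}
Let $X$ be a non-Hilbertian Banach space.
\begin{enumerate}
\item $X$ has a non-Hilbertian subspace which either has an unconditional FDD or is $d_2$-HI.
\item If $X$ is separable and not ergodic, then it has a $d_2$-minimal subspace.
\end{enumerate}
\end{Theorem}

Recall from \cite{FR} that a separable space is ergodic if the relation $E_0$ of eventual equality on $\{0,1\}^{\N}$ is Borel reducible to isomorphism between its subspaces.

We claim no novelty for the next proposition. It is essentially the reduction made in \cite[Section 6]{CRF}, and its last step goes back to Johnson's work on property (H) (see \cite{P2}). We include a proof so that Theorem A(iii) can be checked here.

\begin{Proposition}\label{P.unc}
A $d_2$-minimal space $Y$ with an unconditional FDD $(E_k)_k$ has a non-Hilbertian subspace with an unconditional basis.
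\end{Proposition}

\begin{proof}
Every normalized sequence $y_k\in E_k$ is unconditional. If one of them is not equivalent to the basis of $\ell_2$, its closed span is the required subspace. Otherwise a series $\sum_ky_k$ with $y_k\in E_k$ converges exactly when $\sum_k\|y_k\|^2<\infty$. By the closed graph theorem we may then assume that $Y$ is the $\ell_2$-sum of the $E_k$. Set $Y_m=[E_k:k\ge m]$ and
\[\delta_n=\inf_m\sup\{d(F):F\subset Y_m,\ \dim F\le n\}.\]

\noindent\textbf{Claim.} The sequence $(\delta_n)_n$ is unbounded.

Suppose that $\delta_n<K$ for all $n$. We choose successive finite sums $G_j$ of the spaces $E_k$ as follows. Given $G_1,\dots,G_{j-1}$, let $M_j=\max\{K,d(G_1),\dots,d(G_{j-1})\}$ and pick $F_j\subset Y$ with $d(F_j)>jM_j$. Take $m$ beyond the indices already used, and so large that all subspaces of $Y_m$ of dimension at most $\dim F_j$ have $d<K$. Then take $G_j=E_m+\dots+E_{m'}$ with $d(G_j)\ge j$.

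The space $Z=[G_j:j\in\N]$ is non-Hilbertian. A subspace $F\subset Z$ with $\dim F=\dim F_j$ lies in the $\ell_2$-sum of $G_1,\dots,G_{j-1}$ and of the projection of $F$ into $Y_m$, where $m$ is the index chosen at step $j$. Hence $d(F)\le M_j<d(F_j)/j$. So $Y$ does not embed into $Z$. This contradiction proves the claim.

Fix $D>1$ and $n$ with $\delta_n>2D^2$. By compactness of the Banach--Mazur compacta and a small perturbation, there is a finite dimensional $F$ with $d(F)>D^2$ such that every $Y_m$ contains a finitely supported $2$-isomorphic copy of $F$. Using successive copies, we see that the same holds for $\ell_2^N(F)$, for every $N$.

As $T_2(F)C_2(F)>D^2$, there are nonzero $x_1,\dots,x_l\in F$ such that
\[\Big\|\sum_ir_ix_i\Big\|_{L_2(F)}\Big/\Big(\sum_i\|x_i\|^2\Big)^{1/2}\notin[1/D,D],\]
where $r_1,\dots,r_l$ are the coordinate functions on $\{-1,1\}^l$. The space $L_2(F)$ over this cube is isometric to $\ell_2^{2^l}(F)$. In it the sequence $(r_ix_i)_i$ is $2$-unconditional, and the norm of $\sum_i\pm r_ix_i$ does not depend on the signs. By the parallelogram law its span has $d\ge D$. Placing copies of these finite sequences, for $D=2,3,\dots$, on successive supports, we obtain an unconditional basic sequence with non-Hilbertian span.
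\end{proof}

\begin{proof}[Proof of Theorem A(iii)]
Non-Hilbertian subspaces of a $d_2$-minimal space are $d_2$-minimal. By part (ii) none of them is $d_2$-HI. By Theorem \ref{T.crf}(1) one of them has an unconditional FDD, and Proposition \ref{P.unc} applies.
\end{proof}

\begin{Corollary}\label{C.erg}
Let $X$ be a separable Banach space.
\begin{enumerate}
\item If $X$ is $d_2$-HI, then it is ergodic.
\item If $X$ is neither Hilbertian nor ergodic, then it has a non-Hilbertian subspace with an unconditional basis.
\item If $X$ has exactly two subspaces up to isomorphism, then it has an unconditional basis.
\end{enumerate}
\end{Corollary}

\begin{proof}
Statements (1) and (2) follow from Theorem \ref{T.crf}(2) together with parts (ii) and (iii) of Theorem A, respectively. In (3) the space is neither Hilbertian nor ergodic. By a result of R. Anisca \cite{An}, a separable space with finitely many subspaces up to isomorphism contains $\ell_2$. So the two classes are those of $\ell_2$ and of $X$, and the subspace given by (2) is isomorphic to $X$.
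\end{proof}

\section{\textbf{A subspace of $\ell_2\oplus Z$ with a non-Hilbertian cokernel}}

This section is devoted to Theorem D. The space will be the graph of a family of point evaluations on vector valued Hardy spaces, and the embedding will be multiplication by the variable. The points of evaluation tend to $1$, which is why the embedding acts on the HI coordinate as a small perturbation of the identity.

Let $Z$ be the real asymptotic $\ell_1$ HI space of S. A. Argyros and I. Deliyanni \cite{AD}, with its normalized basis $(z_i)_i$. We use only that $Z$ is HI and that there is $K\ge1$ with the following two properties. The basis projections onto intervals have norm at most $K$, and
\begin{equation}\label{E.as}
K^{-1}\sum_{i\in I}|a_i|\le\Big\|\sum_{i\in I}a_iz_i\Big\|\le\sum_{i\in I}|a_i|\quad\text{whenever }\#I\le\min I.
\end{equation}

Fix $k\in\N$ and put $\delta_k=2^{-k-1}K^{-2}$. The vectors $(t^m)_{m\ge0}$ with $1-\delta_k<t<1$ span a dense subspace of $\ell_2$, because a power series vanishing on an interval is zero. Hence there are points $t_{k,1},\dots,t_{k,N_k}$ in $(1-\delta_k,1)$ and scalars $c_{k,j}$ such that
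\begin{equation}\label{E.app}
\Big\|(1,0,0,\dots)-\sum_{j=1}^{N_k}c_{k,j}(t_{k,j}^m)_{m\ge0}\Big\|_{\ell_2}\le\frac1k.
\end{equation}
Choose $n_k\in\N$ with
\begin{equation}\label{E.n}
\sqrt{n_k}\ge kK^2N_k\max_j|c_{k,j}|.
\end{equation}
Let $I_1<I_2<\cdots$ be intervals with $\#I_k=N_kn_k\le\min I_k$. Let $Z_k$ be the span of $(z_i)_{i\in I_k}$ and $P_k:Z\to Z_k$ the basis projection. We write the elements of $Z_k$ as $N_k$-tuples $(w_j)_j$ of vectors in $\R^{n_k}$. By \eqref{E.as}, the norm of $(w_j)_j$ lies between $K^{-1}\sum_j\|w_j\|_1$ and $\sum_j\|w_j\|_1$.

Let $H_k$ be the Hilbert space of power series $f(t)=\sum_{m\ge0}a_mt^m$ with $a_m\in\R^{n_k}$ and $\|f\|^2=\sum_m\|a_m\|_2^2<\infty$. We define $U_k\in\cL(H_k)$, $J_k:H_k\to Z_k$ and $A_k\in\cL(Z_k)$ by
\[(U_kf)(t)=tf(t),\qquad J_kf=\big(N_k^{-1}f(t_{k,j})\big)_j,\qquad A_k(w_j)_j=(t_{k,j}w_j)_j.\]
Then $U_k$ is an isometry, $J_k$ is bounded, $J_kU_k=A_kJ_k$ and $\|A_k-I\|\le K\delta_k$.

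\begin{Definition}
Let $H$ be the $\ell_2$-sum of the spaces $H_k$, and give $H\oplus Z$ the maximum norm. We set
\[X=\{((f_k)_k,\zeta)\in H\oplus Z:\ P_k\zeta=J_kf_k\text{ for all }k\}\]
and
\[T((f_k)_k,\zeta)=((U_kf_k)_k,A\zeta),\qquad\text{where }A=I+\sum_k(A_k-I)P_k.\]
\end{Definition}

Clearly $X$ is a closed subspace of $H\oplus Z$. We have $\|A-I\|\le\sum_kK^2\delta_k=1/2$, so $T$ is bounded and bounded below. It maps $X$ into $X$, since $P_kA\zeta=A_kP_k\zeta=A_kJ_kf_k=J_kU_kf_k$. Thus $Y=T(X)$ is a subspace of $X$ isomorphic to $X$. Let $q:X\to X/Y$ be the quotient map.

\begin{Lemma}\label{L.low}
For every $\xi=((f_l)_l,\zeta)\in X$ and every $k$,
\[\|f_k(0)\|_1\le\frac{2\sqrt{n_k}}{k}\,\|q\xi\|.\]
\end{Lemma}

\begin{proof}
Adding an element of $Y$ to $\xi$ does not change $f_k(0)$. So it suffices to prove the inequality with $\|\xi\|$ in place of $\|q\xi\|$. By \eqref{E.app} and the Cauchy--Schwarz inequality,
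\[f_k(0)=\sum_jc_{k,j}f_k(t_{k,j})+h,\qquad\text{where }\|h\|_2\le\|f_k\|/k.\]
Hence $\|h\|_1\le\sqrt{n_k}\,\|\xi\|/k$. Moreover
\[\sum_j\|f_k(t_{k,j})\|_1\le KN_k\|J_kf_k\|=KN_k\|P_k\zeta\|\le K^2N_k\|\xi\|.\]
By \eqref{E.n}, the vector $\sum_jc_{k,j}f_k(t_{k,j})$ also has $\ell_1$ norm at most $\sqrt{n_k}\,\|\xi\|/k$.
\end{proof}

\begin{Proposition}\label{P.type}
The space $X/Y$ does not have type $2$. In particular $X$ is non-Hilbertian.
\end{Proposition}

\begin{proof}
Fix $k$. For $i\le n_k$ let $g_i\in H_k$ be the constant series whose value is the $i$-th unit vector. Let $\xi_i\in X$ have $f_k=g_i$, $f_l=0$ for $l\ne k$, and $\zeta=J_kg_i$. Then $\|\xi_i\|\le1$. For every choice of signs, the $k$-th component of $\sum_i\pm\xi_i$ takes at $0$ a value of $\ell_1$ norm $n_k$. Lemma \ref{L.low} gives
\[\Big\|\sum_{i=1}^{n_k}\pm q\xi_i\Big\|\ge\frac k2\sqrt{n_k}\ge\frac k2\Big(\sum_{i=1}^{n_k}\|q\xi_i\|^2\Big)^{1/2}.\]
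As $k$ is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem D]
We first check that $X$ is $d_2$-HI. This is the known fact that $\ell_2\oplus Z$ contains no direct sum of two non-Hilbertian subspaces \cite{CRF}, and we recall the proof. Suppose that $Y_1,Y_2\subset X$ are non-Hilbertian and that $\|y_1\|+\|y_2\|\le L\|y_1+y_2\|$ for all $y_i\in Y_i$. The projection $P:H\oplus Z\to H$ is bounded below on no finite codimensional subspace of $Y_i$. So there are subspaces $Y_i'\subset Y_i$ with $\|P|_{Y_i'}\|\le1/(2L)$. On $Y_1'\oplus Y_2'$ the norm of $P$ is at most $1/2$, and hence the projection onto $Z$ is an isometry there. This is impossible, since $Z$ is HI.

By Proposition \ref{P.type}, $X/Y$ does not have type $2$. A complement of $Y$ would be isomorphic to $X/Y$, and would give a decomposition of $X$ into two non-Hilbertian subspaces. So $Y$ is not complemented.
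\end{proof}

\begin{Remark}
Theorem A(i) controls only the type of $X/Y$. We do not know whether $X/Y$ must also have cotype $2+\e$ for every $\e>0$.
\end{Remark}

\end{document}
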